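\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{open}[thm]{Open Question}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hol}{\operatorname{Hol}(\mathbb{B}_n)}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[The Axler--Zheng theorem for general spaces]{The Axler--Zheng theorem for general weights and general spaces of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spaces on which the Berezin transform detects compactness of Toeplitz operators. Let $T_u$ be the Toeplitz operator built from the unweighted Bergman projection of the unit ball, and let $\X$ be any nonzero Banach space continuously contained in the Bergman space $\A^1$. We prove that the Axler--Zheng compactness criterion holds on $\X$ for all $u\in L^\infty$ if and only if $\X$ is invariant under the Toeplitz operators whose symbols vanish at the boundary. When all bounded symbols act on $\X$, the criterion extends to the closed Toeplitz algebra. For $\X=\A^p_\sigma$ with $1<p<\infty$, it holds if and only if $\A^p_\sigma$ coincides with the Bergman space of a B\'ekoll\`e-Bonami weight. We also prove the criterion at the weak-type endpoint for every $B_1$ weight.
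\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be normalized volume measure on the unit ball $\B\subseteq\mathbb{C}^n$. A weight is a locally integrable function $\sigma$ that is positive almost everywhere, and its Bergman spaces are
$$
\A^p_\sigma:=L^p_\sigma\cap\Hol,\qquad L^p_\sigma:=L^p(\B,\sigma\,dV).
$$
We omit $\sigma$ when $\sigma=1$. Put $d:=n+1$, $z\overline w:=\sum_j z_j\overline{w}_j$, and $K(z,w)=K_w(z):=(1-z\overline w)^{-d}$. For $f\in L^1$, the Bergman projection and its positive counterpart are
$$
Pf(z):=\int_{\B}K(z,w)f(w)\,dV(w),\qquad P^+f(z):=\int_{\B}|K(z,w)|f(w)\,dV(w),
$$
and the Toeplitz operator with symbol $u\in L^\infty$ is $T_uf:=P(uf)$. By a \emph{Toeplitz polynomial} we mean a finite sum of finite products of such operators. The Berezin transform of an operator $S$ that takes the kernels $K_z$ to holomorphic functions is
$$
\widetilde S(z):=(S\kappa_z)(z),\qquad \kappa_z:=(1-|z|^2)^dK_z.
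$$
On $\A^2$ this is the usual quantity $\langle SK_z,K_z\rangle/\|K_z\|_{L^2}^2$. We write $\widetilde S\to0$ if $\widetilde S(z)\to0$ as $|z|\to1^-$.

Axler and Zheng \cite{AZ} proved that a Toeplitz polynomial is compact on $\A^2$ of the disk exactly when $\widetilde S\to0$, and Engli\v{s} \cite{E} carried this to higher dimensions. Su\'arez \cite{Su} obtained the following form of the result.

\begin{known}\label{A}
Let $p\in(1,\infty)$. A bounded operator $S$ on $\A^p$ is compact if and only if it is a norm limit of Toeplitz polynomials and $\widetilde S\to0$.
\end{known}

The weighted theory starts from the work of B\'ekoll\`e and Bonami \cite{B,BB}. Write $\langle g\rangle_E$ for the average of $g$ over $E$. The Carleson tents are $\B$ and the sets $\{w\in\B:|1-w\overline\zeta|<t\}$ with $|\zeta|=1$ and $0<t<1$. A weight belongs to $B_p$ if $\langle\sigma\rangle_{\mathcal T}\langle\sigma^{1-p'}\rangle_{\mathcal T}^{p-1}$ is bounded over all tents $\mathcal T$. For $p=1$ the second factor is read as $\|\sigma^{-1}\|_{L^\infty(\mathcal T)}$.

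\begin{known}\label{BB}
For $p\in(1,\infty)$, $P$ is bounded on $L^p_\sigma$ if and only if $\sigma\in B_p$. If $\sigma\in B_1$, then $P^+$ is bounded from $L^1_\sigma$ to $L^{1,\infty}_\sigma$.
\end{known}

See \cite{CNSW} for a quantitative version of the second statement. Stockdale and Wagner \cite[Theorem 1.3]{SW} proved the next theorem when $\sigma$ and $\sigma^{1-p'}$ satisfy a reverse H\"older inequality. Chen \cite{C} removed that assumption.

\begin{known}\label{C}
Let $p\in(1,\infty)$, $\sigma\in B_p$, and $u\in L^\infty$. Then $T_u$ is compact on $\A^p_\sigma$ if and only if $\widetilde{T_u}\to0$.
\end{known}

On the disk, Duan, Hong, Wang, and Wang \cite{DHWW} recently proved an analogue of Theorem \ref{C} for Toeplitz operators built from the projection of a radial two-sided doubling weight; see also Li and Wang \cite{LW}. For the classical projection, which is the only one considered here, that analogue reduces to Theorem \ref{C}.

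These results give sufficient conditions on a weighted $L^p$ norm for the criterion to hold. Our aim is a necessary and sufficient condition, with no assumption on the form of the norm. We go beyond Theorem \ref{C} in three ways:
\begin{enumerate}
\item we characterize all Banach spaces of integrable holomorphic functions on which the criterion holds, and we extend Theorem \ref{A} to this setting;
\item we deduce a converse to Theorem \ref{C}, which identifies the exact class of weights for each $p\in[1,\infty)$; and
\item we prove the criterion for compactness from $\A^1_\sigma$ to $L^{1,\infty}_\sigma$ for all $\sigma\in B_1$.
\end{enumerate}

\subsection{Main Results}

Throughout, a \emph{holomorphic Banach space} is a nonzero Banach space $\X$ that is continuously contained in $\A^1$. Integrability is what makes $T_uf$ meaningful, and continuity of the inclusion is equivalent to boundedness of the point evaluations. An operator \emph{acts compactly} on $\X$ if it maps $\X$ into $\X$ and is compact there. Let $L^\infty_c$ consist of the bounded functions with compact support in $\B$. Its closure $L_0^\infty$ in $L^\infty$ is the space of bounded symbols that vanish at the boundary.

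\begin{thm}\label{Main}
For a holomorphic Banach space $\X$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $T_u\X\subseteq\X$ for every $u\in L^\infty_0$;
\item for every $u\in L^\infty$, $T_u$ acts compactly on $\X$ if and only if $\widetilde{T_u}\to0$;
\item every Toeplitz polynomial $S$ is defined on $\X$, and it acts compactly on $\X$ if and only if $\widetilde S\to0$.
\end{enumerate}
\end{thm}

In (c), ``defined'' means that each intermediate function in a product is integrable. Condition (a) is plainly necessary for (b), and the content of the theorem is that it suffices. We do not assume that $\X$ is reflexive, separable, or rotation invariant, or that it is the range of $P$ on some function space.

If $T_u\X\subseteq\X$ for all $u\in L^\infty$, then each $T_u$ is bounded on $\X$ by the closed graph theorem. In this case let $\mathfrak T(\X)$ be the closure of the Toeplitz polynomials in the operator norm of $\X$. We will see that $\kappa_z\in\X$, so every operator on $\X$ has a Berezin transform.

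\begin{thm}\label{Algebra}
Let $\X$ be a holomorphic Banach space with $T_u\X\subseteq\X$ for all $u\in L^\infty$. An operator $S\in\mathfrak T(\X)$ is compact if and only if $\widetilde S\to0$. If $\X$ is reflexive, then $\mathfrak T(\X)$ contains every compact operator on $\X$.
\end{thm}

Theorem \ref{Algebra} applies to the holomorphic functions in any Banach function space on which $P$ is bounded. Examples are the Lorentz spaces $L^{p,q}$ with $1<p<\infty$ and $1\le q\le\infty$, and, for $0<b<1$, the spaces with norms $\|(1-|z|)^{b}f\|_{L^\infty}$ and $\|(1-|z|)^{-b}f\|_{L^1}$. By Theorem \ref{BB}, it also gives a common extension of Theorems \ref{A} and \ref{C}.

\begin{cor}
Let $p\in(1,\infty)$ and $\sigma\in B_p$. A bounded operator $S$ on $\A^p_\sigma$ is compact if and only if $S\in\mathfrak T(\A^p_\sigma)$ and $\widetilde S\to0$.
\end{cor}

We next describe the weights for which the criterion holds. Let $\phi_z$ be the involutive automorphism of $\B$ that exchanges $0$ and $z$, let $\beta(z,w):=\tanh^{-1}|\phi_z(w)|$ be the Bergman metric, and let $B(z,R)$ denote its balls. Set $\sigma_R(z):=\langle\sigma\rangle_{B(z,R)}$.

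\begin{thm}\label{Weights}
Let $p\in[1,\infty)$ and let $\sigma$ be any weight for which $\A^p_\sigma$ is a holomorphic Banach space. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item for every $u\in L^\infty$, $T_u$ acts compactly on $\A^p_\sigma$ if and only if $\widetilde{T_u}\to0$;
\item there is a weight $\omega$ such that $P$ is bounded on $L^p_\omega$ and $\A^p_\sigma=\A^p_\omega$ with equivalent norms;
\item condition (b) holds with $\omega=\sigma_R$ for some $R>0$.
\end{enumerate}
In particular, for $p>1$ the criterion holds if and only if $\A^p_\sigma=\A^p_\omega$ for some $\omega\in B_p$.
\end{thm}

For $p>1$, the implication (b)$\Rightarrow$(a) is Theorem \ref{C}, and the new assertion is the converse. One cannot always take $\omega=\sigma$. For example, $\sigma(z)=|\sin\log(1-|z|)|^p$ is not in $B_p$, but $\A^p_\sigma=\A^p$ because integral means increase with the radius.

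Following \cite{APR}, consider the functions $g\geq0$ of \emph{bounded hyperbolic oscillation}: for every $R$, $g(z)\le C_Rg(w)$ whenever $\beta(z,w)\le R$. For such weights $\sigma_R$ is comparable to $\sigma$. Hence the hypothesis $\sigma\in B_p$ in \cite[Corollary 1.4]{SW} is necessary.

\begin{cor}
Let $p\in(1,\infty)$, let $\sigma$ have bounded hyperbolic oscillation, and suppose that $\A^p_\sigma$ is a holomorphic Banach space. Then condition (a) of Theorem \ref{Weights} holds if and only if $\sigma\in B_p$.
\end{cor}

Our last result concerns the weak-type endpoint, where \cite[Theorem 1.1]{SW} gives the sufficient condition $u\in L_0^\infty$.

\begin{thm}\label{Endpoint}
Let $\sigma\in B_1$ and $u\in L^\infty$. Then $T_u$ is compact from $\A^1_\sigma$ to $L^{1,\infty}_\sigma$ if and only if $\widetilde{T_u}\to0$.
\end{thm}

The proof of Theorem \ref{Main} has three steps. From the invariance of $\X$ we construct a Banach function space $\Y\supseteq\X$ on which $P$ is bounded. We then show that $P^+$ is bounded on every such space, by iterating a dyadic square function three times. Finally, each additional power of $P^+$ gains a factor $1+\beta(z,w)$ in the kernel, which localizes Toeplitz polynomials near the diagonal.

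Several ingredients have precedents. The space $\Y$ is a version of the optimal domain of an operator \cite{ORS}. The passage from $P$ to $P^+$ is analogous to work of Rutsky \cite{R} on singular integrals in Banach lattices. Testing with random signs goes back to Luecking \cite{L2}, and averages of weights over Bergman balls appear in \cite{L1,DHWW}. Localization as a route to compactness comes from \cite{AZ,Su,IMW}, and the proof of Theorem \ref{Algebra} follows Su\'arez in its use of his covering lemma.

\subsection{Extensions and Open Problems}

Let $\mu$ be a complex measure with $|\mu|(B(z,1))\le CV(B(z,1))$ for all $z$, and put $T_\mu f:=\int K(\cdot,w)f(w)\,d\mu(w)$. The sub-mean value inequality gives $|T_\mu f|\le C'P^+|f|$ for holomorphic $f$. Hence \eqref{Rep} below holds for finite sums of finite products of such operators, and the proof of Theorem \ref{Main}(c) applies to them unchanged. Some restriction on the symbol is needed, since the criterion fails for $L^1$ symbols even on $\A^2$ \cite{Lo}.

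Our kernel estimates use the automorphisms of the ball, and we leave the following open.

\begin{open}
Does Theorem \ref{Main} hold on strongly pseudoconvex domains, or for the projections studied in \cite{DHWW}?
\end{open}

Section \ref{Prelim} contains kernel estimates and the result on $P^+$. Theorems \ref{Main} and \ref{Algebra} are proved in Section \ref{General}, and Theorems \ref{Weights} and \ref{Endpoint} in Section \ref{Weighted}.

\section{Preliminaries}\label{Prelim}

The symbols $\lesssim$ and $\approx$ denote inequality and comparability up to constants, which may depend on the fixed space, weight, exponent, and operator. We write $|E|:=V(E)$, $\chi_r:=\chi_{r\B}$, and $\chi_r^c:=1-\chi_r$. Expectation over independent uniform signs $\epsilon_j=\pm1$ is denoted by $\E$.

\subsection{Geometry and dyadic structure of the unit ball}

The following standard facts are in \cite[Chapters 1 and 2]{Z}. The metric $\beta$ and the measure $d\lambda:=(1-|z|^2)^{-d}dV$ are invariant under automorphisms, and
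\begin{equation}\label{Mobius}
1-\phi_a(z)\overline{\phi_a(w)}=\frac{(1-|a|^2)(1-z\overline w)}{(1-z\overline a)(1-a\overline w)}.
\end{equation}
If $\beta(w,w')\le R$ and $z\in\B$, then, with constants depending on $R$,
\begin{equation}\label{Local}
|B(w,R)|\approx(1-|w|^2)^d\approx(1-|w'|^2)^d,\qquad \left|\frac{K(z,w)}{K(z,w')}-1\right|\lesssim\beta(w,w').
\end{equation}
In particular $|K(z,w)|\approx|K(z,w')|$, so $P^+g$ has bounded hyperbolic oscillation, uniformly in $g\ge0$. For holomorphic $f$ and $q>0$ we have the sub-mean value inequality $|f(a)|^q\lesssim\langle|f|^q\rangle_{B(a,1)}$. Every $f\in\A^1$ satisfies
\begin{equation}\label{Reproduce}
f=Pf\qquad\text{and}\qquad f=c_n\int_{\B}f(w)\kappa_w^2\,d\lambda(w)
\end{equation}
with a constant $c_n>0$. Consequently, for $f\in\A^1$ and $a\in\B$,
\begin{equation}\label{Pointwise}
|f|\le P^+|f|\qquad\text{and}\qquad|f(a)||\kappa_a|\lesssim P^+|f|.
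\end{equation}

For each $a$, the sets
$$
U_j(a):=\{z\in\B:2^j(1-|a|)\le|1-z\overline a|<2^{j+1}(1-|a|)\},\qquad j\ge0,
$$
partition $\B$, and $U_j(a)\cup B(a,1)$ lies in a Carleson tent of volume $\lesssim2^{jd}(1-|a|)^d$. On $U_j(a)$, \eqref{Mobius} gives $e^{-2\beta(z,a)}\le1-|\phi_a(z)|^2\le2^{2-j}$. Thus, for $q>1$,
\begin{equation}\label{Summable}
\sup_{a\in\B}\int_{\B}\frac{|K(z,a)|}{(1+\beta(z,a))^q}\,dV(z)\lesssim\sum_{j\ge0}(1+j)^{-q}<\infty.
\end{equation}

We use the dyadic systems $\D_1,\dots,\D_M$ of \cite{RTW}; see also \cite[Section 2.1]{SW}. Each $\D_\ell$ partitions $\B$, up to a null set, into ``kubes'' $Q$ that form the vertices of a rooted tree. The tent $\widehat Q$ is the union of $Q$ and its descendants. Each kube has a center $c_Q$, and
\begin{equation}\label{Kubes}
Q\subseteq B(c_Q,C),\qquad|Q|\approx|\widehat Q|\approx(1-|c_Q|^2)^d,\qquad|\kappa_{c_Q}|\approx1\ \text{ on }\widehat Q.
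\end{equation}
The last estimate holds because $\widehat Q$ lies in a Carleson tent of comparable volume. A compact set meets only finitely many kubes. Finally, for $g\ge0$,
\begin{equation}\label{Sparse}
P^+g\lesssim\sum_{\ell=1}^M\sum_{Q\in\D_\ell}\langle g\rangle_{\widehat Q}\chi_{\widehat Q}\quad\text{almost everywhere}.
\end{equation}

\subsection{Kernel estimates}

Let $G_m$ be the kernel of $(P^+)^m$ with respect to $V$, so that $G_1=|K|$.

\begin{lemma}\label{Gain}
For $s\in\{1,2\}$,
\begin{equation}\label{Convolution}
\int_{\B}|\kappa_\zeta(z)|^s|\kappa_w(\zeta)|^s\,d\lambda(\zeta)\approx(1+\beta(z,w))|\kappa_w(z)|^s.
\end{equation}
Moreover, $(1+\beta(z,w))G_m(z,w)\lesssim mG_{m+1}(z,w)$ for all $m\ge1$.
\end{lemma}

\begin{proof}
The function $\gamma(z,w):=(1-|\phi_z(w)|^2)^{d/2}$ is invariant under automorphisms, and
$$
|\kappa_w(z)|=\left(\frac{1-|w|^2}{1-|z|^2}\right)^{d/2}\gamma(z,w).
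$$
With $a=\phi_z(w)$, invariance and the Forelli--Rudin estimate \cite[Theorem 1.12]{Z} give
\begin{align*}
\int_{\B}\gamma(z,\zeta)^s\gamma(\zeta,w)^s\,d\lambda(\zeta)&=(1-|a|^2)^{sd/2}\int_{\B}\frac{(1-|\xi|^2)^{(s-1)d}}{|1-\xi\overline a|^{sd}}\,dV(\xi)\\
&\approx\gamma(z,w)^s(1+\beta(z,w)).
\end{align*}
This is \eqref{Convolution}. The case $s=1$ says that $G_2\approx(1+\beta)G_1$.

Write $G_m(z_0,z_m)$ as the integral of $\prod_{j=1}^mG_1(z_{j-1},z_j)$ over $z_1,\dots,z_{m-1}$, and use
$$
1+\beta(z_0,z_m)\le\sum_{j=1}^m(1+\beta(z_{j-1},z_j)).
$$
In each of the $m$ resulting terms one factor $G_1$ is replaced by a quantity comparable to $G_2$. Each term is therefore comparable to $G_{m+1}(z_0,z_m)$.
\end{proof}

The next lemma is the standard way of using a vanishing Berezin transform; compare \cite{AZ,IMW}.

\begin{lemma}\label{Berezin}
Let $\Phi(z,w)$ be holomorphic in $(z,\overline w)$, and suppose that $\Phi/K$ is bounded on $\{\beta(z,w)\le R\}$ for every $R$. If $(\Phi/K)(z,z)\to0$ as $|z|\to1^-$, then for every $R$,
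$$
\eta_R(r):=\sup\{|(\Phi/K)(z,w)|:|z|\ge r,\ \beta(z,w)\le R\}\to0\quad\text{as }r\to1^-.
$$
\end{lemma}

\begin{proof}
The functions $F_a(z,w):=(\Phi/K)(\phi_a(z),\phi_a(w))$ are holomorphic in $(z,\overline w)$ and locally bounded, uniformly in $a$. Any locally uniform limit along a sequence with $|a|\to1$ vanishes on the diagonal, and hence vanishes identically. By Montel's theorem, $F_a(0,w)\to0$ uniformly for $\beta(0,w)\le R$.
\end{proof}

\subsection{The positive Bergman operator on Banach function spaces}

A \emph{Banach function space} $\Y$ consists of the measurable functions for which a given norm is finite, where $L^\infty\subseteq\Y\subseteq L^1$ continuously, $|g|\le|h|$ implies $\|g\|_\Y\le\|h\|_\Y$, and $0\le g_k\uparrow g$ implies $\|g_k\|_\Y\uparrow\|g\|_\Y$. The last condition is the Fatou property. Such a space is complete, and its norm is lower semicontinuous under almost everywhere convergence. The associate space $\Y'$, with norm $\sup\{\int|gh|\,dV:\|g\|_\Y\le1\}$, is again a Banach function space, and $\Y''=\Y$ isometrically. See \cite[Chapter 1]{BS}.

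Fix one of the systems $\D_\ell$, and for $g\ge0$ put
$$
\Sigma g:=\bigg(\sum_{Q\in\D_\ell}\langle g\rangle_Q^2\,\chi_{\widehat Q}\bigg)^{1/2}.
$$
Note that the averages are taken over kubes and are spread over tents.

\begin{lemma}\label{Random}
Let $0\le g\in L^\infty_c$. There are functions $v_\epsilon$, depending on finitely many signs, such that $|v_\epsilon|\le g$ and $\Sigma g\lesssim\E|Pv_\epsilon|$.
\end{lemma}

\begin{proof}
By \eqref{Local}, there is $\delta>0$ such that $|K(z,w)/K(z,w')-1|\le\frac12$ whenever $\beta(w,w')\le\delta$. By \eqref{Kubes} and invariance, each kube $Q$ is covered by a bounded number of balls of radius $\delta$ that meet $Q$. For one of these, say $B(a_Q,\delta)$, the function $g_Q:=g\chi_{Q\cap B(a_Q,\delta)}$ satisfies $\int g_Q\,dV\gtrsim\int_Qg\,dV$. Therefore
$$
|Pg_Q(z)|\ge\frac12|K(z,a_Q)|\int_{\B} g_Q\,dV\gtrsim\langle g\rangle_Q\,\chi_{\widehat Q}(z).
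$$
Take $v_\epsilon:=\sum_Q\epsilon_Qg_Q$ and apply Khintchine's inequality.
\end{proof}

\begin{prop}\label{Positive}
If $P$ is bounded on a Banach function space $\Y$, then so is $P^+$.
\end{prop}

\begin{proof}
Lemma \ref{Random} gives $\|\Sigma g\|_\Y\lesssim\|g\|_\Y$ for $0\le g\in L_c^\infty$, and the Fatou property extends this to all $g\ge0$.

Let $Q_0$ be a kube, let $Q_1,\dots,Q_k$ be its successive ancestors up to the root, and put $a_j:=\langle g\rangle_{Q_j}$. On $Q_i$ the function $(\Sigma g)^2$ has the constant value $\sum_{j\ge i}a_j^2$. Applying $\Sigma$ twice more, we find on $Q_0$ that
$$
(\Sigma\Sigma\Sigma g)^2=\sum_{0\le i_1\le i_2\le j\le k}a_j^2=\sum_{j=0}^k\binom{j+2}{2}a_j^2.
$$
Since $\sum_{j\ge0}\binom{j+2}{2}^{-1}=2$, the Cauchy--Schwarz inequality yields
$$
Hg:=\sum_{Q\in\D_\ell}\langle g\rangle_Q\,\chi_{\widehat Q}\le\sqrt2\,\Sigma\Sigma\Sigma g.
$$
Thus $H$ is bounded on $\Y$.

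We have $\langle Ph,v\rangle=\langle h,Pv\rangle$ for $h\in L^1$ and $v\in L_c^\infty$, and the norm of $\Y'$ can be computed by testing on $L_c^\infty$. Hence $P$ is bounded on $\Y'$, and by the preceding argument so is $H$. It follows that the transpose
$$
H^*g=\sum_{Q\in\D_\ell}\bigg(\frac1{|Q|}\int_{\widehat Q}g\,dV\bigg)\chi_Q
$$
is bounded on $\Y''=\Y$. For $g\geq0$ we have $\sum_{Q\in\D_\ell}\langle g\rangle_{\widehat Q}\chi_{\widehat Q}\le HH^*g$. Sum over $\ell$ and use \eqref{Sparse}.
\end{proof}

\section{Compactness on general spaces}\label{General}

\subsection{A function space attached to $\X$}

In this subsection $\X$ is a holomorphic Banach space that satisfies condition (a) of Theorem \ref{Main}.

\begin{prop}\label{Lattice}
Every function holomorphic near $\overline{\B}$ belongs to $\X$, and
$$
\|g\|_\Y:=\sup\{\|Pv\|_\X:v\in L_c^\infty,\ |v|\le|g|\}
$$
defines a Banach function space $\Y$ on which $P^+$ is bounded. Moreover:
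\begin{enumerate}[label=(\roman*)]
\item for $0<r<1$, we have $\|F\|_\X\le C_r\sup_{r^{-1}\B}|F|$ if $F$ is bounded and holomorphic on $r^{-1}\B$, and $\|P(\chi_rv)\|_\X\le C_r\|\chi_rv\|_{L^1}$ if $v\in L^1$;
\item there is $C_0$ such that $\|f\|_\Y\le C_0\|f\|_\X$ for $f\in\X$, and $\|Pv\|_\X\le\|v\|_\Y$ for $v\in L_c^\infty$;
\item $\|\kappa_a\|_\X\approx\|\kappa_a\|_\Y$ and $|f(a)|\,\|\kappa_a\|_\X\lesssim\|f\|_\X$ for $a\in\B$ and $f\in\X$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $|T_uf(z)|\le C_z\|u\|_{L^\infty}\|f\|_\X$. By the closed graph theorem, the bilinear map $(u,f)\mapsto T_uf$ from $L_0^\infty\times\X$ to $\X$ is separately continuous. Uniform boundedness gives
\begin{equation}\label{Uniform}
\|T_uf\|_\X\le C_0\|u\|_{L^\infty}\|f\|_\X,\qquad u\in L_0^\infty,\ f\in\X.
\end{equation}

We first show that $1\in\X$. Choose $0\ne f\in\X$, let $f_k$ be the nonzero homogeneous term of lowest degree $k$ in its Taylor series, and put $u:=\chi_{1/2}f_k\overline f/f\in L_c^\infty$. The term of degree $k$ in $fK_z$ is $f_k$ for every $z$. By orthogonality of homogeneous polynomials,
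$$
T_uf(z)=\int_{\frac12\B}f_k\,\overline{fK_z}\,dV=\int_{\frac12\B}|f_k|^2\,dV,
$$
which is a nonzero constant.

If $h$ is bounded and holomorphic on $r\B$, a dilation in the reproducing formula gives
\begin{equation}\label{Dilate}
P(\chi_rh)(z)=r^{2n}h(r^2z).
\end{equation}
For $F$ as in (i), take $h(w):=r^{-2n}F(w/r^2)$. Then $F=T_{\chi_rh}1$, so $F\in\X$ and \eqref{Uniform} gives the first estimate in (i). The second follows because $P(\chi_rv)$ is holomorphic on $r^{-1/2}\B$ and is bounded there by $(1-\sqrt r)^{-d}\|\chi_rv\|_{L^1}$.

The functional $\|\cdot\|_\Y$ is homogeneous and monotone. It is subadditive, since any $v$ with $|v|\le|g_1|+|g_2|$ is the sum of the two functions $v|g_i|/(|g_1|+|g_2|)$. (Here and below $0/0=0$.) If $0\le g_k\uparrow g$ and $v\in L_c^\infty$ satisfies $|v|\le g$, put $v_k:=v\min(1,g_k/|v|)$. Then $|v_k|\le g_k$, and $Pv_k\to Pv$ in $\X$ by (i). This proves the Fatou property. Since $Pv(0)=\int v\,dV$, we also have $\|g\|_{L^1}\lesssim\|g\|_\Y$.

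If $f\in\X$ and $v\in L_c^\infty$ satisfies $|v|\le|f|$, then $v=uf$ with $u\in L_c^\infty$ and $|u|\le1$. So \eqref{Uniform} gives the first estimate in (ii), and the second holds by definition. In particular $1\in\Y$, and $\Y$ is a Banach function space.

By (ii), $\|Pv\|_\Y\le C_0\|v\|_\Y$ for $v\in L_c^\infty$. Any $g\in\Y$ is the $L^1$ limit of truncations $v_k\in L_c^\infty$ with $|v_k|\le|g|$, and $Pv_k\to Pg$ pointwise. Lower semicontinuity shows that $P$ is bounded on $\Y$. By Proposition \ref{Positive}, so is $P^+$.

Finally, $P(\chi_r\kappa_a)\to\kappa_a$ in $\X$ as $r\to1^-$, by \eqref{Dilate} and (i). Hence $\|\kappa_a\|_\X\le\|\kappa_a\|_\Y\le C_0\|\kappa_a\|_\X$. Taking $\Y$-norms in the second inequality of \eqref{Pointwise} completes (iii).
\end{proof}

The following test plays the role of the Riesz--Kolmogorov criterion used in \cite{SW}.

\begin{lemma}\label{Test}
Let $S:\X\to\Y$ be a bounded linear operator whose values are holomorphic. If
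\begin{equation}\label{Tail}
\lim_{r\to1^-}\sup_{\|f\|_\X\le1}\|\chi_r^cSf\|_\Y=0,
\end{equation}
then $S$ acts compactly on $\X$.
\end{lemma}

\begin{proof}
Put $S_rf:=P(\chi_rSf)$. Since $S$ is bounded into $\A^1$, Montel's theorem and Proposition \ref{Lattice}(i) show that $S_r$ is a compact operator on $\X$. For $r<t<1$, Proposition \ref{Lattice}(ii) gives $\|S_tf-S_rf\|_\X\le\|\chi_r^cSf\|_\Y$. Hence $S_r$ converges in norm to a compact operator on $\X$. The limit is $S$, because $S_rf\to PSf=Sf$ pointwise.
\end{proof}

\subsection{Compactness of Toeplitz polynomials}

\begin{proof}[Proof of Theorem \ref{Main}]
Clearly (c) implies (b). If $u\in L_0^\infty$, then $\widetilde{T_u}(z)=\int u\circ\phi_z\,dV\to0$, so (b) implies (a).

Assume (a), and let $\Y$ be given by Proposition \ref{Lattice}. A Toeplitz polynomial $S$ is bounded on $\Y$, and $\X\subseteq\Y\subseteq L^1$, so $S$ is defined on $\X$. Put $S(z,w):=SK_w(z)$. For some $m\ge1$,
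\begin{equation}\label{Rep}
|S(z,w)|\lesssim G_m(z,w)\qquad\text{and}\qquad SPg(z)=\int_{\B}S(z,w)g(w)\,dV(w),\quad g\in\Y.
\end{equation}
Indeed, the kernel of a product of $j$ Toeplitz operators is at most a multiple of $G_{j+1}$, and $G_j\lesssim G_{j+1}$ by Lemma \ref{Gain}. The integral formula follows from Fubini's theorem, since
\begin{equation}\label{Evaluation}
(P^+)^m|g|(z)\le C_z\|(P^+)^{m-1}|g|\|_{L^1}\le C_z'\|g\|_\Y.
\end{equation}

Suppose that $\widetilde S\to0$. As $S$ is bounded on $\A^2$, we have $|S(z,w)|\lesssim\|K_z\|_{L^2}\|K_w\|_{L^2}$, so Lemma \ref{Berezin} applies to $S(z,w)$. Using that lemma where $\beta(z,w)\le R$ and Lemma \ref{Gain} elsewhere, we obtain
$$
\chi_r^c|Sf|\le\eta_R(r)P^+|f|+\frac CR(P^+)^{m+1}|f|,\qquad f=Pf\in\X,
$$
with $C$ independent of $r$ and $R$. Take $\Y$-norms, let $r\to1^-$, and then let $R\to\infty$. This proves \eqref{Tail}, so $S$ acts compactly on $\X$.

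Conversely, let $e_a:=\kappa_a/\|\kappa_a\|_\X$. For fixed $z$, Lemma \ref{Gain} and \eqref{Evaluation} give
$$
|S\kappa_a(z)|\lesssim\frac{(1-|a|^2)^dG_{m+1}(z,a)}{1+\beta(z,a)}=\frac{(P^+)^m|\kappa_a|(z)}{1+\beta(z,a)}\le\frac{C_z\|\kappa_a\|_\X}{1+\beta(z,a)}.
$$
Thus $Se_a\to0$ pointwise as $|a|\to1^-$. If $S$ acts compactly on $\X$, this forces $\|Se_a\|_\X\to0$. By Proposition \ref{Lattice}(iii),
\begin{equation}\label{Necessity}
|\widetilde S(a)|=|Se_a(a)|\,\|\kappa_a\|_\X\lesssim\|Se_a\|_\X,
\end{equation}
and therefore $\widetilde S\to0$.
\end{proof}

\subsection{Compactness in the Toeplitz algebra}

We use the covering lemma of Su\'arez \cite[Lemma 3.1]{Su}. It is essential that $N$ does not depend on $R$.

\begin{lemma}\label{Cover}
There is $N=N(n)$ such that, for every $R>0$, the ball has a partition into nonempty Borel sets $F_j$ of uniformly bounded $\beta$-diameter for which no point lies in more than $N$ of the sets $F_j^*:=\{z:\beta(z,F_j)\le R\}$.
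\end{lemma}

\begin{proof}[Proof of Theorem \ref{Algebra}]
Let $\Y$ be given by Proposition \ref{Lattice}; the labels (i)--(iii) below refer to that proposition. For a bounded operator $A$ on $\X$, put $A(z,w):=AK_w(z)$. By (i), the map $w\mapsto K_w$ is continuous into $\X$. For $v\in L_c^\infty$ we may therefore read $Pv=\int v(w)K_w\,dV(w)$ as a Bochner integral, and
\begin{equation}\label{Bochner}
APv(z)=\int_{\B}A(z,w)v(w)\,dV(w),\qquad\|APv\|_\Y\le C_0\|A\|\|v\|_\Y.
\end{equation}
If $\beta(z,w)\le R$, then $|\kappa_w|\le C_R|\kappa_z|$ on $\B$. So (iii) gives $|A\kappa_w(z)|\le C_R\|A\|$, that is,
\begin{equation}\label{Band}
|A(z,w)|\le C_R\|A\||K(z,w)|\qquad\text{for }\beta(z,w)\le R.
\end{equation}

Let $S\in\mathfrak T(\X)$. The pointwise convergence $Se_a\to0$ passes from Toeplitz polynomials to their norm limits. If $S$ is compact, then $\widetilde S\to0$ follows from \eqref{Necessity} as before.

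Suppose now that $\widetilde S\to0$. By \eqref{Band}, $S(z,w)$ is a locally uniform limit of kernels of Toeplitz polynomials, and it satisfies the hypotheses of Lemma \ref{Berezin}. Given $\delta>0$, write $S=S_0+A$, where $S_0$ is a Toeplitz polynomial and $\|A\|<\delta$. Let $m$ be as in \eqref{Rep} for $S_0$. Given $R$, take the sets of Lemma \ref{Cover} and put
$$
\theta(z,w):=\sum_j\chi_{F_j}(z)\chi_{F_j^*}(w).
$$
This function takes the values $0$ and $1$. It equals $1$ when $\beta(z,w)\le R$, and it vanishes when $\beta(z,w)>R':=R+\sup_j\operatorname{diam}F_j$. At the level of kernels,
$$
S=\theta S+(1-\theta)S_0+A-\theta A.
$$
Hence, for $v\in L_c^\infty$,
\begin{equation}\label{Four}
\chi_r^c|SPv|\le\eta_{R'}(r)P^+|v|+\frac{C_{S_0}}R(P^+)^{m+1}|v|+|APv|+\bigg|\sum_j\chi_{F_j}AP(\chi_{F_j^*}v)\bigg|.
\end{equation}
The sets $F_j^*$ have bounded diameter and bounded overlap, and each contains a ball of radius $R$. So only finitely many of them meet the support of $v$. Summing over those indices, we have
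$$
\sum_j\chi_{F_j}AP(\chi_{F_j^*}v)=\E\bigg[\Big(\sum_j\epsilon_j\chi_{F_j}\Big)AP\Big(\sum_j\epsilon_j\chi_{F_j^*}v\Big)\bigg].
$$
By \eqref{Bochner}, the $\Y$-norm of this function is at most $C_0N\delta\|v\|_\Y$. Let
$$
\Gamma(r):=\sup\{\|\chi_r^cSPv\|_\Y:v\in L_c^\infty,\ \|v\|_\Y\le1\}.
$$
Then \eqref{Four} gives $\limsup_{r\to1^-}\Gamma(r)\le C_{S_0}'/R+C_0(1+N)\delta$. Letting $R\to\infty$ and then $\delta\to0$, we conclude that $\Gamma(r)\to0$.

For $f\in\X$, we have $SP(\chi_tf)\to Sf$ pointwise as $t\to1^-$. For Toeplitz polynomials this is dominated convergence in \eqref{Rep}, and it passes to $S$ because $\|P(\chi_tf)\|_\X\le C_0\|f\|_\X$. Lower semicontinuity now gives $\|\chi_r^cSf\|_\Y\le C_0\Gamma(r)\|f\|_\X$. By Lemma \ref{Test}, $S$ is compact.

Finally, let $\X$ be reflexive and put $E_r:=T_{\chi_r}$. Then $\|E_r\|\le C_0$ and $E_rf(z)=r^{2n}f(r^2z)$. By (i) and Cauchy's estimates, the Taylor polynomials of $E_rf$ converge to $E_rf$ in $\X$, uniformly for $\|f\|_\X\le1$. For the same reason, $r^{-2n}E_r$ converges in norm to $\Pi f:=f(0)$ as $r\to0$. Thus $\mathfrak T(\X)$ contains the operators
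$$
T_{q_1}\Pi T_{\overline{q_2}}:f\mapsto\langle f,q_2\rangle q_1
$$
for all holomorphic polynomials $q_1,q_2$.

The functionals $\langle\cdot,q_2\rangle$ separate the points of $\X$, so they are dense in $\X^*$ by reflexivity. As $r\to1^-$, the bounded family $E_rf$ converges to $f$ pointwise, and hence weakly. It follows that the polynomials are dense in $\X$. Therefore $\mathfrak T(\X)$ contains all finite rank operators, and $E_r\to I$ strongly. If $S$ is compact, then $E_rS\to S$ in norm, and each $E_rS$ is a norm limit of finite rank operators. Hence $S\in\mathfrak T(\X)$.
\end{proof}

\section{Weighted compactness}\label{Weighted}

\subsection{Characterization of the weights}

\begin{proof}[Proof of Theorem \ref{Weights}]
Clearly (c) implies (b). If (b) holds, then every $T_u$ preserves $\A^p_\sigma$, and (a) follows from Theorem \ref{Main}.

Assume (a). By Theorem \ref{Main}, Proposition \ref{Lattice} applies to $\X=\A^p_\sigma$. Lemma \ref{Random}, the definition of $\Y$, and monotone convergence give $\|\Sigma g\|_{L^p_\sigma}\lesssim\|g\|_\Y$ for $g\ge0$. The function $g=P^+|f|$ has bounded hyperbolic oscillation with constants independent of $f$, so $g\lesssim\Sigma g$. Therefore
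\begin{equation}\label{HolBound}
\|P^+|f|\|_{L^p_\sigma}\lesssim\|P^+|f|\|_\Y\lesssim\|f\|_{L^p_\sigma},\qquad f\in\A^p_\sigma.
\end{equation}

We first choose the radius. Taking $f=\kappa_a$ and using \eqref{Convolution} with $s=1$, we get
\begin{equation}\label{Moment}
\int_{\B}(1+\beta(z,a))^p|\kappa_a(z)|^p\sigma(z)\,dV(z)\lesssim\|\kappa_a\|_{L^p_\sigma}^p<\infty.
\end{equation}
By Chebyshev's inequality, there is $R\ge1$, independent of $a$, such that $B(a,R)$ carries at least half of the integral of $|\kappa_a|^p\sigma$. Fix this $R$ and put $\omega:=\sigma_R$. Since $|\kappa_a|\approx1$ on $B(a,R)$,
\begin{equation}\label{Omega}
\|\kappa_a\|_{L^p_\sigma}^p\approx(1-|a|^2)^d\omega(a).
\end{equation}
Together with \eqref{Local}, this shows that $\omega$ has bounded hyperbolic oscillation.

Next we compare the spaces. For $h\ge0$, Fubini's theorem and \eqref{Local} give
$$
\int_{\B}h\,\omega\,dV\approx\int_{\B}\langle h\rangle_{B(z,R)}\,\sigma(z)\,dV(z).
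$$
With $h=|f|^p$ we obtain $\|f\|_{L^p_\sigma}\lesssim\|f\|_{L^p_\omega}$ for holomorphic $f$. With $h=(P^+g)^p$ we obtain
\begin{equation}\label{Same}
\|P^+g\|_{L^p_\omega}\approx\|P^+g\|_{L^p_\sigma},\qquad g\ge0.
\end{equation}
By \eqref{Pointwise}, \eqref{Same}, and \eqref{HolBound}, $\|f\|_{L^p_\omega}\lesssim\|f\|_{L^p_\sigma}$ for $f\in\A^p_\sigma$. So $\A^p_\sigma=\A^p_\omega$ with equivalent norms.

It remains to bound $P^+$ on $L^p_\omega$. Let $0\le g\in L_c^\infty$ and form the finite sum
$$
f_\epsilon:=\sum_{Q\in\D_1}\epsilon_Q\langle g\rangle_Q\,\kappa_{c_Q}^2\in\A^p_\sigma.
$$
On $Q$ we have $\E|f_\epsilon|\ge|\E(\epsilon_Qf_\epsilon)|\gtrsim\langle g\rangle_Q$. Since $|K(z,\cdot)|$ is comparable to a constant on each kube, $P^+g\lesssim\E P^+|f_\epsilon|$. By \eqref{Same} and \eqref{HolBound},
$$
\|P^+g\|_{L^p_\omega}\lesssim\E\|f_\epsilon\|_{L^p_\sigma}.
$$

The sequence $\big(|\kappa_{c_Q}(z)|/(1+\beta(z,c_Q))\big)_{Q\in\D_1}$ is bounded in $\ell^{p'}$, uniformly in $z$. For $p=1$ this follows from $|\kappa_{c_Q}|\le2^d$. For $p>1$, the same bound, \eqref{Kubes}, and \eqref{Summable} give
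$$
\sum_{Q\in\D_1}\frac{|\kappa_{c_Q}(z)|^{p'}}{(1+\beta(z,c_Q))^{p'}}\lesssim\int_{\B}\frac{|K(z,w)|}{(1+\beta(z,w))^{p'}}\,dV(w)\lesssim1.
$$
H\"older's inequality therefore yields
$$
|f_\epsilon(z)|^p\lesssim\sum_{Q\in\D_1}\langle g\rangle_Q^p(1+\beta(z,c_Q))^p|\kappa_{c_Q}(z)|^p.
$$
Integrating, and using \eqref{Moment}, \eqref{Omega}, and the bounded hyperbolic oscillation of $\omega$, we get
$$
\|f_\epsilon\|_{L^p_\sigma}^p\lesssim\sum_{Q\in\D_1}\langle g\rangle_Q^p\,\omega(c_Q)|Q|\lesssim\int_{\B}g^p\omega\,dV.
$$
Thus $\|P^+g\|_{L^p_\omega}\lesssim\|g\|_{L^p_\omega}$, and monotone convergence extends this to all $g\ge0$. Since $P^+g\ge2^{-d}\|g\|_{L^1}$, we have $L^p_\omega\subseteq L^1$, and $P$ is bounded on $L^p_\omega$. This proves (c). The last sentence of the theorem follows from Theorem \ref{BB}.
\end{proof}

\subsection{The weak-type endpoint}

For real $s\ge1$, let $\kappa_a^s(z):=(1-|a|^2)^{sd}(1-z\overline a)^{-sd}$, with the principal branch. For measurable $E\subseteq\B$, the substitution $\zeta=\phi_a(\xi)$ and \eqref{Mobius} give
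\begin{equation}\label{Change}
P\big(\chi_{\phi_a(E)}u\kappa_a^s\big)(z)=\kappa_a(z)\int_Eu(\phi_a(\xi))K(\phi_a(z),\xi)(1-\xi\overline a)^{(s-1)d}\,dV(\xi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Endpoint}]
A $B_1$ weight is integrable and bounded below, so $\A^1_\sigma\subseteq\A^1$ continuously. Put $\rho_a:=(1-|a|^2)^d\essinf_{B(a,1)}\sigma$. The $B_1$ condition on a tent containing $U_j(a)\cup B(a,1)$ gives $\int_{U_j(a)}\sigma\,dV\lesssim2^{jd}\rho_a$. Since $|\kappa_a|\approx2^{-jd}$ on $U_j(a)$,
\begin{equation}\label{Atom}
\|\kappa_a^s\|_{L^1_\sigma}\le C_s\rho_a,\qquad s>1.
\end{equation}
Also $\rho_a\le(1-|a|^2)^d\sigma(a)$ for almost every $a$. Hence the operators
$$
Jg:=c_n\int_{\B}g(a)\kappa_a^2\,d\lambda(a)\qquad\text{and}\qquad J^+g:=\int_{\B}g(a)|\kappa_a|^2\,d\lambda(a)
$$
are bounded on $L^1_\sigma$. By \eqref{Reproduce}, $Jf=f$ for $f\in\A^1_\sigma$.

Suppose that $\widetilde{T_u}\to0$. We recall the known fact that $u\circ\phi_a\to0$ weak-$*$ in $L^\infty$ as $|a|\to1^-$; compare \cite{CHZ}. Indeed, any sequential weak-$*$ limit $v$ satisfies $\widetilde{T_v}(z)=\lim\widetilde{T_u}(\phi_a(z))=0$ for all $z$, and the Berezin transform is injective on $L^\infty$.

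Fix $R>0$. The functions $\xi\mapsto K(y,\xi)(1-\xi\overline a)^d$, with $a,y\in\overline{\B}$, form a compact subset of $L^1(B(0,R))$. Bounded weak-$*$ convergence is uniform on compact sets. So \eqref{Change}, with $s=2$ and $E=B(0,R)$, gives
$$
\big|P\big(\chi_{B(a,R)}u\kappa_a^2\big)\big|\le\tau_R(r)|\kappa_a|\quad\text{for }|a|\ge r,
$$
where $\tau_R(r)\to0$ as $r\to1^-$. Estimating the remaining part of the integral by absolute values, we obtain
$$
|T_u\kappa_a^2|\le\tau_R(r)|\kappa_a|+\frac{\|u\|_{L^\infty}}RP^+\big(\beta(\cdot,a)|\kappa_a|^2\big),\qquad|a|\ge r.
$$
For $f\in\A^1_\sigma$, integrate this against $\chi_r^c(a)|f(a)|\,d\lambda(a)$ and use \eqref{Convolution} with $s=2$. The result is
$$
|T_uf-T_uJ(\chi_rf)|=|T_uJ(\chi_r^cf)|\lesssim\tau_R(r)P^+|f|+\frac1RP^+J^+J^+|f|,
$$
with a constant independent of $r$ and $R$. By Theorem \ref{BB}, the $L^{1,\infty}_\sigma$ quasi-norm of the right side is $\lesssim(\tau_R(r)+R^{-1})\|f\|_{L^1_\sigma}$.

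The map $f\mapsto\chi_rf$ is compact from $\A^1_\sigma$ to $L^1_\sigma$ by Montel's theorem, and $T_uJ$ is bounded from $L^1_\sigma$ to $L^{1,\infty}_\sigma$. Thus $T_u$ is a uniform limit, on the unit ball of $\A^1_\sigma$, of compact operators. The image of that ball is totally bounded in the complete space $L^{1,\infty}_\sigma$, so $T_u$ is compact.

Conversely, suppose that $T_u$ is compact, and fix $s>1$. By \eqref{Atom}, the functions $h_a:=\rho_a^{-1}T_u\kappa_a^s$ form a totally bounded subset of $L^{1,\infty}_\sigma$. Each of them lies in $L^2_\sigma\subseteq L^1_\sigma$, because $u\kappa_a^s$ is bounded and $\sigma\in B_2$. So $\|\chi_r^ch_a\|_{L^{1,\infty}_\sigma}\to0$ as $r\to1^-$ for each $a$. Finite nets chosen among the $h_a$ show that this convergence is uniform in $a$. In particular,
$$
\|\chi_{B(a,1)}h_a\|_{L^{1,\infty}_\sigma}\to0\quad\text{as }|a|\to1^-.
$$
The sub-mean value inequality with exponent $\frac12$ and Kolmogorov's inequality give
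$$
|T_u\kappa_a^s(a)|\lesssim\rho_a\big\langle|h_a|^{1/2}\big\rangle_{B(a,1)}^2\lesssim\frac{\rho_a}{|B(a,1)|}\|\chi_{B(a,1)}h_a\|_{L^{1,\infty}}\lesssim\|\chi_{B(a,1)}h_a\|_{L^{1,\infty}_\sigma}.
$$
Hence $T_u\kappa_a^s(a)\to0$. Compare this with $\widetilde{T_u}(a)=T_u\kappa_a(a)$, using \eqref{Change} with $z=a$ and $E=\B$. We find that
$$
\limsup_{|a|\to1^-}|\widetilde{T_u}(a)|\le\|u\|_{L^\infty}\sup_{a\in\B}\int_{\B}\big|1-(1-\xi\overline a)^{(s-1)d}\big|\,dV(\xi).
$$
For $1<s\le2$ the integrand is uniformly bounded. As $s\to1^+$, it tends to zero uniformly for $a\in\B$ and $\xi$ in compact subsets of $\B$. So the right side tends to zero, and $\widetilde{T_u}\to0$.
\end{proof}

\end{document}
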